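\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\Vec}{\operatorname{\mathsf{Vec}}}
\DeclareMathOperator{\Rep}{\mathsf{Rep}}
\DeclareMathOperator{\Hom}{\mathsf{Hom}}
\DeclareMathOperator{\Fun}{\mathsf{Fun}}
\DeclareMathOperator{\FPdim}{FPdim}
\DeclareMathOperator{\Aut}{Aut}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PSU}{\mathrm{PSU}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\PP}{\mathcal{P}}
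\newcommand{\T}{\mathcal{T}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\be}{\mathbf{1}}
\newcommand{\bt}{\boxtimes}
\newcommand{\ot}{\otimes}
\newcommand{\oG}{\overline{G}}
\newcommand{\oF}{\overline{F}}
\newcommand{\oGa}{\overline{\Gamma}}

\begin{document}
\title{Minimizing the dimension of biperfect Hopf algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study semisimple Hopf algebras without non-trivial one-dimensional modules and comodules by means of transversal
pairs of Lagrangian algebras. We prove that the least dimension of a non-trivial weakly group-theoretical Hopf algebra
with this property is $40320$. The smallest example known before has dimension $41287680$.
\end{abstract}

\maketitle

\section{Introduction}

The ground field $k$ is algebraically closed and has characteristic $0$. Hopf algebras are finite-dimensional and groups are finite.

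A Hopf algebra $H$ is called {\em biperfect} if neither $H$ nor $H^*$ has a non-trivial one-dimensional representation.
Examples other than $H=k$ are hard to come by. No group algebra qualifies, and neither does any triangular semisimple
Hopf algebra \cite[Corollary 7.4]{EG}. The first example, of dimension $244823040$, was obtained by Etingof, Gelaki,
Guralnick, and Saxl as the bicrossproduct attached to an exact factorization of the Mathieu group $M_{24}$.
They asked whether there are smaller ones \cite[Question 4.1(2)]{EGGS}. No other simple group can be used in their
construction \cite{LWX}. Guralnick, Li, Wang, and Xia found a biperfect bicrossproduct of dimension $41287680$ and
proved, with the help of a computer, that no bicrossproduct does better \cite[Section 9]{GLWX}.
This leaves open how small a biperfect Hopf algebra can be.

Here we solve this problem for weakly group-theoretical Hopf algebras: {\em the least dimension is $40320$}.
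To our knowledge this class contains every known semisimple Hopf algebra, and a semisimple biperfect Hopf algebra of smaller
dimension would answer \cite[Question 2]{ENO1} by giving an integral fusion category outside of it.
We prove no lower bound beyond this class. We also construct a quasitriangular biperfect Hopf algebra of dimension
$381024000$. The smallest one available from the papers above is a Drinfeld double of dimension about $1.7\cdot 10^{15}$.

The approach is modeled on Nikshych's classification of braidings \cite{Ni}. There a braiding is traded for a subcategory
of the center transversal to the canonical Lagrangian algebra, and transversality is then analyzed through Goursat's lemma
and through factorizations of a group with a non-degeneracy condition on an intersection. We do the same with a fiber functor,
which is a second Lagrangian algebra transversal to the canonical one. The point is that the two factors may intersect,
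provided the intersection carries a non-degenerate cocycle. This produces small examples, and it forces the order of the
intersection to be essentially a square, which gives the lower bound. The description of fiber functors that we use goes back
to Ostrik \cite{Os} and to Meir and Musicantov \cite{MM}. Our treatment of the solvable radical by means of Schur multipliers
has a counterpart in \cite[Section 9]{GLWX}. No computer calculations are involved.

Section~\ref{sect 2} collects the background and puts weakly group-theoretical Hopf algebras in a normal form.
Transversal pairs are discussed in Section~\ref{sect 3}. The two examples are constructed in Section~\ref{sect 4}
(Theorems~\ref{small} and \ref{quasitriangular}), and the lower bound is established in Section~\ref{sect 5} (Theorem~\ref{main}).


\section{Preliminaries}
\label{sect 2}

\subsection{Module categories and Lagrangian algebras}

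Our reference for fusion categories is \cite{EGNO}. Module categories are assumed to be non-zero, finite, and semisimple.
The {\em rank} of such a category is the number of its simple objects. A fusion category is {\em unpointed} if $\be$ is its only
invertible object. Thus $H$ is biperfect exactly when $\Rep(H)$ and $\Rep(H^*)$ are unpointed.

Let $\M$ be an indecomposable module category over a fusion category $\C$, and put $\C^*_\M=\Fun_\C(\M,\M)$.
The right adjoint of the surjective tensor functor $\Z(\C)\to \C^*_\M$, $Z\mapsto Z\ot -$, takes the unit object to a Lagrangian
algebra $A(\M)\in \Z(\C)$. This is a bijection between indecomposable module categories and Lagrangian algebras
\cite[Proposition 4.8]{DMNO}.

Suppose that $\Z(\C)$ is pointed. Then all the categories $\C^*_\M$ are pointed. The simple objects of $\Z(\C)$ form an abelian group
$M$ of order $\FPdim(\C)^2$ with a non-degenerate quadratic form. Isotropic subgroups of $M$ span Tannakian subcategories.
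The simple summands of $A(\M)$ form a {\em Lagrangian subgroup}, that is, an isotropic subgroup $L$ with $|L|^2=|M|$.
The form identifies $M/L$ with the character group $\widehat{L}$.

\subsection{Graded fusion categories}

Let $\C=\bigoplus_{g\in G}\C_g$ be faithfully graded by a group $G$, and let $\M,\N$ be indecomposable $\C$-module categories.
We need the following facts.
\begin{enumerate}
\item[(C1)] There is a subgroup $F\subset G$ and a decomposition $\M=\bigoplus_{x\in G/F}\M^x$ into indecomposable $\C_1$-module
categories with $\C_g\bt_{\C_1}\M^x\cong\M^{gx}$ \cite{Ga, MM}. We call $F$ the {\em inertia group} of $\M$.
\item[(C2)] The group $G$ acts on $\Fun_{\C_1}(\M,\N)$, with $g$ taking $\Fun_{\C_1}(\M^x,\N^y)$ to $\Fun_{\C_1}(\M^{gx},\N^{gy})$.
The equivariantization is $\Fun_\C(\M,\N)$, and for $\M=\N$ this is an equivalence of tensor categories \cite{Ga, MM}.
\item[(C3)] The group $G$ acts on $\Z(\C_1)$ by braided autoequivalences, and $\Z(\C_1)^G$ is a braided subcategory of $\Z(\C)$ \cite{GNN}.
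An element $g$ takes $A(\M^x)$ to $A(\M^{gx})$ \cite[Section 5]{ENO2}.
\end{enumerate}

A fusion category is {\em weakly group-theoretical} if it is Morita equivalent to one built from $\Vec$ by successive graded
extensions \cite{ENO1}. We apply this term to a semisimple Hopf algebra $H$ when it applies to $\Rep(H)$.

\begin{proposition}
\label{normal form}
Let $H$ be a weakly group-theoretical Hopf algebra. Then $\Rep(H)$ is Morita equivalent to a faithfully $G$-graded category $\C$
such that $\Z(\C_1)$ is pointed and the group $M$ of its simple objects has no non-trivial $G$-stable isotropic subgroups.
\end{proposition}
\begin{proof}
Choose a Tannakian subcategory $\E=\Rep(G)$ of $\Z(\Rep(H))$ of the largest possible dimension, and let $\Z_0$ be the
de-equivariantization of its centralizer. This is the core of $\Z(\Rep(H))$. By a theorem of Natale \cite[Theorem 1.1]{Na},
the core of an integral weakly group-theoretical braided category is pointed. Since $\Z_0$ is Witt equivalent to a center,
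it is itself the center of a fusion category $\C_1$ \cite[Section 5]{DMNO}. By \cite[Proposition 2.9]{ENO1}, $\Rep(H)$ is then Morita
equivalent to a $G$-extension $\C$ of $\C_1$.

A $G$-stable isotropic subgroup $L\subset M$ spans a $G$-stable Tannakian subcategory of $\Z(\C_1)$. By (C3), its equivariantization is
a Tannakian subcategory of $\Z(\C)\cong\Z(\Rep(H))$ of dimension $|L||G|$. The choice of $\E$ gives $|L|=1$.
\end{proof}

\subsection{Finite groups}

A $2$-cocycle on a group $J$ with values in $k^\times$ is {\em non-degenerate} if its twisted group algebra is simple.
If such a cocycle exists, $J$ is said to be of {\em central type}. In this case $|J|$ is a square and $J$ is solvable \cite{HI}.
We write $v_p(X)$ for the exponent of a prime $p$ in the order of a group $X$.

The non-abelian simple groups of order less than $40320$ are
\begin{gather*}
\PSL_2(q),\qquad q=5,7,8,9,11,13,16,17,19,23,25,27,29,31,32,37,41,43,\\
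A_7,\quad A_8,\quad \PSL_3(3),\quad \PSL_3(4),\quad \PSU_3(3),\quad \PSU_4(2),\quad \mathrm{Sz}(8),\quad M_{11}.
\end{gather*}
Recall that $\PSL_2(5)\cong A_5$, $\PSL_2(9)\cong A_6$, $\PSL_2(7)\cong \GL_3(2)$, and $A_8\cong\GL_4(2)$.
The following properties of the groups in this list are found in \cite{At} and in Dickson's theorem \cite[II.8.27]{Hu}.
\begin{enumerate}
\item[(G1)] Their outer automorphism groups are solvable, and their Schur multipliers involve only the primes $2$ and $3$.
The multiplier has order $2$ for $A_5$ and $\PSL_2(7)$, and order $6$ for $A_7$.
\item[(G2)] Except for $\PSL_2(25)$, of order $7800$, they satisfy $v_p\leq 1$ for all $p\geq 5$.
\item[(G3)] All proper subgroups of $A_5$, $\PSL_2(7)$, and $\mathrm{Sz}(8)$ are solvable. A non-trivial proper perfect subgroup of
any of the listed groups $\PSL_2(q)$ is isomorphic to $A_5$.
\item[(G4)] Up to isomorphism, the non-trivial proper perfect subgroups are
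\[
\begin{array}{ll}
A_5,\ A_6,\ \PSL_2(7) & \text{in } A_7,\\
A_5,\ A_6,\ A_7,\ \PSL_2(7),\ \FF_2^3\rtimes\PSL_2(7) & \text{in } A_8,\\
A_5,\ A_6,\ \FF_2^4\rtimes A_5,\ \PSL_2(7) & \text{in } \PSL_3(4).
\end{array}
\]
A subgroup of order $168$ of $A_7$ is maximal, is isomorphic to $\PSL_2(7)$, and is $2$-transitive on the seven letters.
\end{enumerate}


\section{Transversal Lagrangian algebras}
\label{sect 3}

\subsection{Hopf algebras from transversal pairs}

In \cite[Definition 3.1]{Ni} a subcategory is called transversal to an algebra when the unit is the only simple object they share.
We impose the same condition on two algebras.

\begin{definition}
Lagrangian algebras $A,B\in\Z(\C)$ are {\em transversal} if $\Hom(A,B)\cong k$. Indecomposable $\C$-module categories $\M,\N$
are {\em transversal} if $A(\M)$ and $A(\N)$ are.
\end{definition}

The next statement is well known. It plays the role of \cite[Theorem 3.2]{Ni}.

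\begin{proposition}
\label{pairs}
Module categories $\M,\N$ are transversal if and only if $\Fun_\C(\M,\N)$ has rank one. In this case there is a semisimple Hopf
algebra $H$ of dimension $\FPdim(\C)$ such that $\Rep(H)\cong\C^*_\M$ and $\Rep(H^*)\cong\C^*_\N$, up to reversing tensor products.
Every $H$ with $\Rep(H)$ Morita equivalent to $\C$ is obtained in this way.
\end{proposition}
\begin{proof}
Morita equivalences preserve centers, Lagrangian algebras, and categories of module functors \cite[Sections 7.12, 7.16]{EGNO}.
So we may assume that $\M=\C$, and then $\Fun_\C(\M,\N)=\N$ and $A(\M)=\bigoplus_X X\ot X^*$, the sum over simple objects.
The module endofunctor $A(\M)\ot-$ of $\N$ is freely generated by the identity functor. Hence, by adjunction,
$\Hom(A(\M),A(\N))$ is the space of natural endomorphisms of $\mathrm{id}_\N$, whose dimension is the rank of $\N$.
Finally, a module category of rank one is the same as a fiber functor, and the dual of $\Rep(H)$ with respect to $\Vec$ is $\Rep(H^*)$.
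\end{proof}

\begin{proposition}
\label{graded pairs}
Let $\C$ be faithfully $G$-graded with $\Z(\C_1)$ pointed, and let $m=\FPdim(\C_1)$. Let $\M,\N$ be transversal module categories
with inertia groups $F,\Gamma$. Then
\begin{enumerate}
\item[(i)] $G=F\Gamma$, and $F\cap\Gamma$ has a subgroup of central type whose index divides $m$;
\item[(ii)] $\C^*_\M$ contains an $F$-equivariantization of a pointed category of dimension $m$, and hence contains $\Rep(F)$;
\item[(iii)] $F$ stabilizes a Lagrangian subgroup of the group $M$ of simple objects of $\Z(\C_1)$.
\end{enumerate}
\end{proposition}
\begin{proof}
Put $\PP_{x,y}=\Fun_{\C_1}(\M^x,\N^y)$. These categories are non-zero. By (C2) and Proposition~\ref{pairs},
$(\bigoplus_{x,y}\PP_{x,y})^G$ has rank one. Simple objects of an equivariantization are indexed by an orbit of simple objects together
with an irreducible projective representation of its stabilizer, for a certain cocycle. Therefore $G$ is transitive on the simple objects
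of $\bigoplus_{x,y}\PP_{x,y}$, and the stabilizers are of central type. In particular, $G$ is transitive on $G/F\times G/\Gamma$,
which means that $G=F\Gamma$. Moreover, $F\cap\Gamma$ is transitive on the simple objects of $\PP_{1,1}$. The latter is an indecomposable
module category over the pointed category $(\C_1)^*_{\M^1}$, so its rank divides $m$. This proves (i).

For (ii), note that the equivariantization of $\bigoplus_x\Fun_{\C_1}(\M^x,\M^x)$ is a fusion subcategory of $\C^*_\M$ equivalent to
$((\C_1)^*_{\M^1})^F$. For (iii), take the summands of $A(\M^1)$ and use (C3).
\end{proof}

\subsection{The group-theoretical case}

If $m=1$, then $\C=\Vec_G^\omega$ for a $3$-cocycle $\omega$. For a subgroup $F$ let $\T(F)$ be the set of $2$-cochains $\alpha$ on $F$
with $d\alpha=\omega|_F$, modulo coboundaries. It is empty or a torsor under $H^2(F,k^\times)$. The indecomposable module categories with
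inertia group $F$ are the categories $\M(F,\alpha)$ of modules over the algebras $k_\alpha[F]\in\C$, $\alpha\in \T(F)$ \cite{Os}.

Conjugation of these algebras by invertible objects gives an action of $N_G(F)/F$ on $\T(F)$. It satisfies
$g(\alpha\xi)=g(\alpha)g(\xi)$ for $\xi\in H^2(F,k^\times)$, and for $\omega=1$ it is the usual action on cohomology.
We call $\alpha$ {\em rigid} if its stabilizer in $N_G(F)/F$ is trivial.

\begin{proposition}
\label{criterion}
The module categories $\M(F,\alpha)$ and $\M(\Gamma,\beta)$ are transversal if and only if $G=F\Gamma$ and $\alpha\beta^{-1}$ is
non-degenerate on $F\cap\Gamma$. The resulting Hopf algebra has dimension $|G|$. It is biperfect if and only if $F,\Gamma$ are perfect and
$\alpha,\beta$ are rigid.
\end{proposition}
\begin{proof}
The first assertion is Ostrik's description of fiber functors \cite[Section 3]{Os}. By \cite[Theorem 5.2]{GN}, the group of invertible objects
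of $\C^*_{\M(F,\alpha)}$ is an extension of the stabilizer of $\alpha$ in $N_G(F)/F$ by $\Hom(F,k^\times)$. Now apply Proposition~\ref{pairs}.
\end{proof}

For trivial $\omega,\alpha,\beta$ this is \cite[Theorem 2.3]{EGGS}.

\begin{lemma}
\label{rigid}
If $\alpha\in\T(F)$ is rigid, then $[N_G(F):F]\leq|H^2(F,k^\times)|$, and every perfect subgroup of $G$ that centralizes $F$ is contained in $F$.
\end{lemma}
\begin{proof}
The orbit of $\alpha$ has $[N_G(F):F]$ elements. The centralizer of $F$ acts on $\T(F)$ by translations, so its perfect subgroups act trivially.
\end{proof}


\section{Small biperfect Hopf algebras}
\label{sect 4}

\subsection{A factorization of $A_7$}

Let $A_7$ act on $U=\FF_2^4$ through $A_7\subset A_8\cong\GL_4(2)$. Let $P\subset A_7$ be the stabilizer of a hyperplane in $U$.
Let $S\cong A_5$ be the subgroup fixing the last two letters, and let $N\cong S_5$ be its normalizer in $A_7$.

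\begin{lemma}
\label{A7}
\begin{enumerate}
\item[(i)] The group $P$ is isomorphic to $\PSL_2(7)$, is self-normalizing in $A_7$, and fixes no non-zero vector of $U$.
\item[(ii)] We have $A_7=SP$, and $S\cap P\cong\ZZ_2^2$ is a Sylow $2$-subgroup of $S$.
\item[(iii)] The $S$-module $U$ is simple, and $N$ acts non-trivially on $H^1(S,\widehat{U})$.
\end{enumerate}
\end{lemma}
\begin{proof}
On the $15$ non-zero vectors an element of order $5$ has orbits of lengths $5,5,5$, and an element of order $7$ has orbits of lengths $1,7,7$.
So $A_7$ is transitive on these vectors, and likewise on hyperplanes. Thus $|P|=168$, and (G4) applies to $P$.

The stabilizer of a non-zero vector has order $168$, so it has either one orbit or two orbits of length $7$ on the other $14$ vectors.
In the second case, the $A_7$-orbit of a pair of vectors interchanged by an involution would be a $7$-regular graph on $15$ vertices,
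which does not exist. Hence this stabilizer preserves no hyperplane, so it differs from $P$. This proves (i).

Since $P$ is $2$-transitive on the letters, $A_7=SP$. Then $|S\cap P|=60\cdot168/2520=4$, and (ii) follows.

By (ii), $S$ is transitive on hyperplanes, that is, on the non-zero elements of $\widehat{U}$. So $\widehat{U}$ and $U$ are simple.
The group $A_5\cong\SL_2(4)$ has two simple modules of dimension $4$ over $\FF_2$, namely $\FF_4^2$ and the even weight submodule of $\FF_2^5$.
Only the first is transitive on non-zero vectors, so $\widehat{U}\cong\FF_4^2$.

Let $S$ act $2$-transitively on six points, and let $Y$ be the quotient of $\FF_2^6$ by the constant vectors. Since $S$ is perfect, $Y^S=0$.
The classes of even weight form a submodule of index $2$ in $Y$. Its non-zero elements correspond to the $15$ pairs of points, so it is
isomorphic to $\widehat{U}$. Thus $Y$ is a non-split extension, and $H^1(S,\widehat{U})\neq0$.

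The group $N$ normalizes the field $\mathrm{End}_S(\widehat{U})=\FF_4$. It does not centralize it, because $S_5$ does not embed into
$\GL_2(4)\cong\ZZ_3\times A_5$. So the elements of $N\setminus S$ act on the non-zero $\FF_4$-vector space $H^1(S,\widehat{U})$ semilinearly
with respect to the Frobenius automorphism. Such a map is not the identity.
\end{proof}

Let $\alpha_0$ be the non-trivial element of $H^2(S,k^\times)\cong\ZZ_2$. Its restriction to the Sylow subgroup $S\cap P\cong\ZZ_2^2$ is
non-trivial, and therefore non-degenerate.

\subsection{An example of dimension $40320$}

\begin{theorem}
\label{small}
There is a biperfect semisimple Hopf algebra $H$ of dimension $40320$ such that $\Rep(H)$ is Morita equivalent to $\Vec_G$,
where $G=\FF_2^4\rtimes A_7$.
\end{theorem}
\begin{proof}
We apply Proposition~\ref{criterion} with $\omega=1$, $F=U\rtimes S$, $\Gamma=P$, and $\beta=1$. By Lemma~\ref{A7}, both subgroups are perfect,
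$G=F\Gamma$, and $F\cap\Gamma=S\cap P$. An element of $U$ normalizing $P$ commutes with $P$, so Lemma~\ref{A7}(i) gives $N_G(\Gamma)=\Gamma$.
Thus $\beta$ is rigid. On the other hand, $N_G(F)=U\rtimes N$ contains $F$ with index $2$. We need a class $\alpha\in H^2(F,k^\times)$ that is
moved by $N$ and is non-degenerate on $S\cap P$.

A $1$-cocycle $c:S\to\widehat{U}$ defines a $2$-cocycle on $F$ by the standard formula
\[
\alpha_c\big((u,s),(u',s')\big)=c(s)(su').
\]
This induces an $N$-equivariant homomorphism $H^1(S,\widehat{U})\to H^2(F,k^\times)$, which is injective. Indeed, suppose that
$\alpha_c(g,g')=\phi(g)\phi(g')\phi(gg')^{-1}$. Taking $g\in U$ shows that $\chi=\phi|_U$ is a character and $\phi(u,s)=\chi(u)\phi(0,s)$.
Taking $g=(0,s)$ and $g'=(u,1)$ then gives $c(s)(su)=\chi(u)\chi(su)^{-1}$, so $c$ is the coboundary of $\chi$.

By Lemma~\ref{A7}(iii) we can choose $c$ whose class is not fixed by $N$. Inflate $\alpha_0$ to $F$ and put $\alpha=\alpha_0\alpha_c$.
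Since $N$ fixes $\alpha_0$, it moves $\alpha$, so $\alpha$ is rigid. Since $\alpha_c$ is trivial on $S$, the class $\alpha$ is non-degenerate
on $S\cap P$. Finally, $|G|=16\cdot2520=40320$.
\end{proof}

\subsection{A quasitriangular example}

The example in \cite{EGGS} was motivated by the question whether a non-trivial quasitriangular semisimple Hopf algebra must have a non-trivial
group-like element \cite[Question 7.5]{EG}. The double of the Hopf algebra of Theorem~\ref{small} is a counterexample of dimension $40320^2$.
One can do better by replacing $S$ with the graph of an isomorphism, which removes its normalizer.

By \cite[Theorem 5.2]{Ni}, braidings on the dual of $\Vec_G$ with respect to $\M(F,1)$ correspond to triples $(L_1,L_2,B)$.
Here $L_1,L_2$ are commuting normal subgroups with $L_1F=L_2F=G$, and $B$ is a $G$-invariant bicharacter on $L_1\times L_2$ that is
non-degenerate on $(L_1\cap F)\times(L_2\cap F)$.

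\begin{theorem}
\label{quasitriangular}
There is a quasitriangular biperfect semisimple Hopf algebra of dimension $381024000$.
\end{theorem}
\begin{proof}
Let $G=A_7\times A_7\times S$, a group of the stated order, and let
\[
F=\{(a,a,s)\mid a\in A_7,\ s\in S\},\qquad \Gamma=\{(s,t,s)\mid s\in S,\ t\in P\}.
\]
Both subgroups are perfect. Their intersection is the diagonal copy of $S\cap P$, so $|F||\Gamma|=|G||F\cap\Gamma|$ and $G=F\Gamma$.
Since $A_7$ has trivial center, $F$ is self-normalizing. An element normalizing $\Gamma$ has its second coordinate in $P$. Modulo $\Gamma$ it
is therefore of the form $(a,1,1)$, where $a$ centralizes $S$. The centralizer of $S$ in $A_7$ is trivial, so $\Gamma$ is self-normalizing too.

Take $\omega=1$ and $\alpha=1$, and let $\beta$ be the inflation of $\alpha_0$ along $\Gamma\to S$. Proposition~\ref{criterion} gives a biperfect
Hopf algebra $H$. The two factors $A_7$ of $G$ meet $F$ trivially, and each of them supplements $F$. Together with $B=1$ they define a braiding on $\Rep(H)$.
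\end{proof}


\section{The lower bound}
\label{sect 5}

\begin{theorem}
\label{main}
A biperfect weakly group-theoretical Hopf algebra of dimension greater than $1$ has dimension at least $40320$. This bound is attained.
\end{theorem}

The second assertion is Theorem~\ref{small}. The rest of the section proves the first.

\subsection{Arithmetic consequences of transversality}

Let $H\neq k$ be biperfect and weakly group-theoretical. Choose $\C$, $G$, and $M$ as in Proposition~\ref{normal form}, and let $m=\FPdim(\C_1)$.
By Proposition~\ref{pairs}, $H$ comes from transversal module categories $\M,\N$ whose dual categories are unpointed. Let $F,\Gamma$ be their
inertia groups. By Proposition~\ref{graded pairs}, $G=F\Gamma$, and $F,\Gamma$ stabilize Lagrangian subgroups $L,L'\subset M$, both of order $m$.
The roles of $F$ and $\Gamma$ are symmetric. The $p$-part of an integer or of an abelian group is indicated by the subscript $p$.

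\begin{lemma}
\label{perfect}
The subgroups $F$ and $\Gamma$ are perfect, non-trivial, and proper. In particular, $G$ is perfect. If a prime $p$ divides $m$, then $F$ acts
non-trivially on $L_p$.
\end{lemma}
\begin{proof}
The category $\Rep(F)\subset\C^*_\M$ is unpointed, so $F$ is perfect. If $F=1$, then $m=1$ by Proposition~\ref{graded pairs}(ii). Then $\M$ is the
regular module category over $\Vec_G^\omega$, and $\Rep(H)$ is pointed, a contradiction. If $F=G$, then $L$ is $G$-stable, so $m=1$.
Then $\Gamma=F\cap\Gamma$ is of central type, hence solvable, whereas it is perfect and non-trivial.

Suppose that $F$ acts trivially on $L_p\neq 0$. Then it also acts trivially on $M_p/L_p\cong\widehat{L_p}$, so its image in $\Aut(M_p)$ is abelian,
hence trivial. Thus $G=F\Gamma$ stabilizes the non-trivial isotropic subgroup $L'_p$, contrary to the choice of $\C$.
\end{proof}

Let $R$ be the solvable radical of $G$. Denote images in $\oG=G/R$ by a bar, and put $\rho=m|R|$, so that
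\[
\dim H=\rho\,|\oG|.
\]
The groups $\oF$ and $\oGa$ are perfect and non-trivial. Since $|F\cap\Gamma|=|F||\Gamma|/|G|$, Proposition~\ref{graded pairs}(i) gives the main constraint:
\begin{equation}
\label{parity}
v_p(\oF)+v_p(\oGa)-v_p(\oG)\ \text{ is even for every prime } p\nmid\rho.
\end{equation}
The next lemma shows that a prime can divide $\rho$ only at a considerable cost.

\begin{lemma}
\label{primes}
\begin{enumerate}
\item[(i)] If $1<m<16$, then $\PSL_2(7)$ is a quotient of both $F$ and $\Gamma$, and $m=8$.
\item[(ii)] Let $p$ be an odd prime that divides $\rho$ but not the order of the Schur multiplier of $\oG$. Then $\rho_p\geq p^2$, and $\rho_p\geq27$ if $p=3$.
If $p\in\{5,7\}$ and $\rho_p=p^2$, then $\PSL_2(p)$ is a quotient of $G$.
\item[(iii)] Suppose that $|R|\leq7$, or that $|R|\leq15$ and $\PSL_2(7)$ is not a quotient of $G$. Then $R$ is central, every perfect subgroup $X\subset G$
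is the commutator subgroup of $XR$, and $\oF,\oGa$ are proper subgroups of $\oG$.
\end{enumerate}
\end{lemma}
\begin{proof}
A perfect group acting non-trivially on an abelian $p$-group acts non-trivially on one of its composition factors. If that factor has order $p^n$,
then $\GL_n(p)$ is not solvable. So $p^n\geq8$ for $p=2$, $p^n\geq27$ for $p=3$, and $p^n\geq p^2$ in general. By Lemma~\ref{perfect}, these bounds
hold for $m_p$ whenever $p$ divides $m$. This gives (i), as the only non-trivial perfect subgroup of $\GL_3(2)$ is the whole group.

Let $p$ be as in (ii), and suppose first that $p$ divides $|R|$. We claim that $R$ contains a non-central chief factor of $G$ of $p$-power order.
Otherwise $R$ centralizes all its chief factors of $p$-power order, and so has a normal $p$-complement \cite[VI.5.4]{Hu}. Then $G$ has a chief factor
$R/R_0$ of $p$-power order, which is central by assumption. So $G/R_0$ is a perfect central extension of $\oG$ by $\ZZ_p$, contrary to the
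hypothesis on $p$. The bounds above apply to the non-central factor. If its order is $25$ or $49$, then $G$ maps onto a non-trivial perfect subgroup of
$\SL_2(p)$, and hence onto $\PSL_2(p)$ by (G3).

It remains to treat the case $m_p=p^2$ with $p\in\{5,7\}$. If $M_p$ had exponent $p^e$ with $e\geq2$, then $p^{e-1}M_p$ would be a non-trivial $G$-stable
isotropic subgroup. So $M_p$ is a $4$-dimensional quadratic space over $\FF_p$, which is split because it contains $L_p$. The image of $G$ in its
orthogonal group is a non-trivial perfect subgroup of $\Omega_4^+(p)\cong(\SL_2(p)\times\SL_2(p))/\{\pm1\}$. By (G3) it maps onto $\PSL_2(p)$. This proves (ii).

A group of order at most $15$ has a solvable automorphism group unless it is $\ZZ_2^3$. Since $G$ is perfect, under the hypotheses of (iii) it centralizes $R$.
Then $[XR,XR]=X$ for perfect $X$. In particular, $\oF=\oG$ would imply $F=G$, which Lemma~\ref{perfect} excludes.
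\end{proof}

From now on assume that $\dim H<40320$. Since $|\oG|<60^3$, the socle of $\oG$ is a product of at most two non-abelian simple groups.
The perfect group $\oG$ normalizes each of them, so by (G1) it coincides with its socle. We rule out the two possibilities in turn.

\subsection{Two simple factors}

Let $\oG=S_1\times S_2$ with $|S_1|\leq|S_2|$. Then either $S_1=S_2=\PSL_2(7)$, or $S_1=A_5$ and $S_2=\PSL_2(q)$ with $q\in\{5,7,8,9,11\}$.
We have $\rho\leq11$, and $\rho\leq3$ unless $\oG=A_5\times A_5$. By Lemma~\ref{primes}, $m=1$, the radical $R$ is central, and no prime $p\geq5$
divides $\rho$. So we are in the setting of Proposition~\ref{criterion}, and $F\cap\Gamma$ is solvable.

Let $\widetilde{S}_i$ be the commutator subgroup of the preimage of $S_i$ in $G$. These two groups are perfect, and they commute by the three subgroups lemma.
If $\oF$ projected trivially to $S_i$, then $\widetilde{S}_i$ would centralize $F$ without being contained in it, contrary to Lemma~\ref{rigid}.
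Thus $\oF$ and $\oGa$ project non-trivially to both factors. By (G3) they project onto $S_1$.

Write $S_1=\PSL_2(p)$ with $p\in\{5,7\}$. Then $p$ divides both $|\oF|$ and $|\oGa|$, so \eqref{parity} forces $v_p(\oG)=2$.
By (G3), the projection $Q$ of $\oF$ to $S_2$ is a simple group with $v_p(Q)=1$. By Goursat's lemma, $\oF$ is either the product $S_1\times Q$, with $v_p(\oF)=2$,
or the graph of an isomorphism $S_1\to Q$, with $v_p(\oF)=1$. The same alternative holds for $\oGa$, and by \eqref{parity} the two groups are of the same kind.

If both are products, then $F\cap\Gamma$ contains $\widetilde{S}_1$ by Lemma~\ref{primes}(iii), so it is not solvable.
If both are graphs, then $|\oG|\leq|S_1|^2$. Hence $S_2\cong S_1$ and the two graphs meet trivially, so $S_1$ has an automorphism without non-trivial fixed points.
But every element of $\Aut(S_1)=\PGL_2(p)$ lies in a cyclic subgroup of order $p-1$, $p$, or $p+1$, and such a subgroup meets $S_1$ non-trivially.
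Either way we have a contradiction.

\subsection{One simple factor}

Let $\oG$ be simple.

{\em Step 1: no prime $p\geq5$ divides $\rho$.}
Suppose that $\oG=\PSL_2(p)$ with $p\in\{5,7\}$. Then $\oF=\oGa=\oG$ by (G3), so both $3$ and $p$ divide $\rho$ by \eqref{parity}.
Lemma~\ref{primes}(ii) gives $\dim H\geq27\cdot25\cdot60=40500$, which is too large. Therefore $|\oG|\geq360$ and $\rho<112$.
If a prime $p\geq5$ divided $\rho$, the same lemma would give $p\in\{5,7\}$, $\rho_p=p^2$, and $\oG=\PSL_2(p)$, which we have just excluded.

{\em Step 2: $\oF$ and $\oGa$ are proper subgroups.}
If $|\oG|>5040$, then $\rho\leq7$ and Lemma~\ref{primes}(iii) applies. Otherwise suppose that $\oF=\oG$. By Burnside's $p^aq^b$ theorem, some prime
$p\geq5$ divides $|\oGa|$. By (G2) the number in \eqref{parity} equals $1$, which is impossible.

{\em Step 3: $\oG$ is $A_7$, $A_8$, or $\PSL_3(4)$.}
If $\oG=\PSL_2(q)$, then $\oF\cong\oGa\cong A_5$ by (G3). So $|\oG|$ divides $3600$, whence $\oG=A_6$, and \eqref{parity} fails for $p=5$.
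The group $\mathrm{Sz}(8)$ is excluded by (G3).

For the other groups, \eqref{parity} and (G2) show that each prime $p\geq5$ dividing $|\oG|$ divides exactly one of $|\oF|$ and $|\oGa|$.
Each of these two orders is divisible by such a prime. This excludes $\PSL_3(3)$, $\PSU_3(3)$, and $\PSU_4(2)$, whose orders have only one prime divisor $p\geq5$.
For $M_{11}$, one of $\oF,\oGa$ would have a non-abelian composition factor whose order involves only the primes $2,3,11$, and our list contains no such group.

In the three remaining cases we may assume that $5$ divides only $|\oF|$ and $7$ divides only $|\oGa|$. Since $\rho<16$, Lemma~\ref{primes} shows that $m=1$
and $R$ is central. So Proposition~\ref{criterion} applies and $|F\cap\Gamma|$ is a square. Moreover, $R=1$ unless $\oG=A_7$, and in that case $|R|$ divides $6$ by (G1).

{\em Step 4: $\oG=A_n$ with $n\in\{7,8\}$, $\oF\cong A_5$, $[\oG:\oGa]=15$, and $|R|\leq2$.}
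By (G4) and (G1) we have $v_3(\Gamma)=1$. Suppose that $\oF\cong A_6$. Then $[G:FR]$ is prime to $3$. So is $[FR:F]$. Indeed, otherwise there is a homomorphism
$FR\to\ZZ_3$ that is non-trivial on the central subgroup $R$, and its transfer to the perfect group $G$ is again non-trivial on $R$.
Thus $v_3(F)=v_3(G)$ and $v_3(F\cap\Gamma)=1$, which is impossible.

By (G4) and (G1) it follows that $v_3(F)=1$. Since $G=F\Gamma$, we get $v_3(G)\leq2$, and so $|R|\leq2$.
If $G=\PSL_3(4)$, then $|\Gamma|=168$ and $|F|\in\{60,960\}$, so $|F||\Gamma|/|G|$ is $1/2$ or $8$ and is not the square of an integer.
Thus $\oG=A_n$ and $\oF\cong A_5$. The inequality $|\oF||\oGa|\geq|\oG|$ and (G4) give $|\oGa|=168$ for $n=7$ and $|\oGa|=1344$ for $n=8$. In both cases the index is $15$.

{\em Step 5: the normalizer of $F$.}
The group $\oF$ is transitive on $\oG/\oGa$, with stabilizers of order $4$. So no element of order $3$ in $\oF$ is conjugate to an element of $\oGa$.
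Now $\oGa$ contains a non-abelian subgroup of order $21$, whose elements of order $3$ are products of two disjoint $3$-cycles. All such products are conjugate in $A_n$,
so $\oF$ contains none of them. On the $n$ letters $\oF$ has a single non-trivial orbit, of length $5$ or $6$. In the second case its elements of order $3$
would be products of two disjoint $3$-cycles. Hence $\oF$ is the alternating group on five of the letters, and it has index $2$ in a subgroup of $A_n$ isomorphic to $S_5$.
Let $K\subset G$ be the preimage of this subgroup. It normalizes $F=[FR,FR]$.

Suppose that $|R|=2$, so that $|K|=240$. Either $F\cong A_5$ and $[K:F]=4$, or $F\cong\SL_2(5)$ and $[K:F]=2$. The Schur multipliers of these two groups have orders
$2$ and $1$, respectively, so both cases contradict Lemma~\ref{rigid}.

Suppose that $R=1$. The class of $\omega$ is trivial on $\Gamma$, so by corestriction its order divides $[G:\Gamma]=15$. It is also trivial on $F$, so the order of
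$\omega|_K$ divides $[K:F]=2$. Hence $\omega|_K$ is trivial. Choose $\psi\in\T(K)$. Conjugation by an element of $K$ is an inner automorphism of $k_\psi[K]$
preserving the subalgebra $k_\psi[F]$, so $\psi|_F\in\T(F)$ is fixed by $K$. Since $\T(F)$ has only two elements, $K$ fixes both of them.
Thus no element of $\T(F)$ is rigid, contrary to Proposition~\ref{criterion}.

This completes the proof of Theorem~\ref{main}. \qed

\begin{remark}
The last step shows that the factorization $A_7=SP$ of Lemma~\ref{A7} fails to give a biperfect Hopf algebra only because of the normalizer of $S$, and that no
$3$-cocycle or central extension repairs this. In Theorem~\ref{small} the module $\FF_2^4$ enlarges the Schur multiplier enough for this normalizer to move a class.
We do not know whether the dimension in Theorem~\ref{quasitriangular} is the least possible.
\end{remark}


\end{document}
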